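# The fourth cohomology of the Monster, and smallest detecting subgroups for the Monster and Co₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson-Freyd and Treumann proved that $H^4(\mathrm{Co}_0;\mathbf Z)\cong\mathbf Z/24$ and that this group is detected on a subgroup of order 48. We prove that both statements hold for the Monster $\mathbb M$. This settles Johnson-Freyd's conjecture that $H^4(\mathbb M;\mathbf Z)\cong\mathbf Z/24$. We also show that the least order of a detecting subgroup is 24 for $\mathrm{Co}_0$ and 48 for $\mathbb M$.

## 1. Introduction

Write $H^n(G)=H^n(G;\mathbf Z)$. A subgroup $K\le G$ *detects* $H^4(G)$ if the restriction $H^4(G)\to H^4(K)$ is injective. Let $\Lambda$ be the Leech lattice.

### Previous results

* Johnson-Freyd and Treumann [JT1] proved that $H^4(\mathrm{Co}_0)\cong\mathbf Z/24$, generated by $\lambda=\frac{p_1}{2}(\Lambda\otimes\mathbf R)$. They showed that it is detected on a subgroup $\mathbf Z/3\times Q_{16}$ of order 48. They also noted that their strategy meets an obstacle for the Monster.
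* Johnson-Freyd [JF] proved that the anomaly $\omega^\natural\in H^4(\mathbb M)$ of the moonshine module has order 24. He conjectured, as the analogue of the theorem for $\mathrm{Co}_0$, that $H^4(\mathbb M)\cong\mathbf Z/24$ [JF, Conjecture 2].
* The best result on this conjecture that I know of is in [JT2]: $H^4(\mathbb M)\cong\mathbf Z/24\oplus X$, where $X$ is an undetermined group of order dividing 4.

### New results

**Theorem A.** *$H^4(\mathbb M)\cong\mathbf Z/24$, generated by $\omega^\natural$. The centralizer of a 2B-involution has $H^4(2^{1+24}.\mathrm{Co}_1)\cong\mathbf Z/24\oplus\mathbf Z/4$.*

**Theorem B.**

1. *$\mathrm{Co}_0$ has a subgroup $\mathbf Z/3\times Q_8$ of order 24 for which the restriction $H^4(\mathrm{Co}_0)\to H^4(\mathbf Z/3\times Q_8)$ is an isomorphism. No smaller subgroup detects $H^4(\mathrm{Co}_0)$.*
2. *The dicyclic group $\Delta$ of order 48 embeds in both $\mathrm{Co}_0$ and $\mathbb M$ so that the restrictions to $H^4(\Delta)\cong\mathbf Z/48$ are injective with the same image. No subgroup of order less than 48 detects $H^4(\mathbb M)$.*

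By [JF, §3.4], Theorem A also implies Conjecture 3 of that paper.

**Corollary.** *Every complex representation of $\mathbb M$ has second Chern class zero.*

### Method

We start from the Lyndon–Hochschild–Serre (LHS) spectral sequence of $2^{1+24}.\mathrm{Co}_1$, as proposed in [JF, §3.5]. Sections 3–5 bound three of its terms. I claim no novelty for the numerical bounds in Propositions 4.1 and 5.1. As I recall, the first was obtained by machine in [JF], and the second goes back to a computation of Holt. Proofs of both are included.

One route suggested in [JF] was to show that $H^4(2^{1+24}.\mathrm{Co}_1)\cong\mathbf Z/24$. Theorem A shows that this group is larger, so fusion in $\mathbb M$ must be used. The main new step (Sections 6–7) is that no nonzero 2-primary class inflated from $\mathrm{Co}_1$ extends to $\mathbb M$. We prove this by applying triality to a subgroup $\mathrm{SL}_2(23)$.

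## 2. Notation and quoted results

We use freely that restriction to a subgroup of odd index is injective on 2-primary cohomology. Standard facts about particular groups are from [ATLAS] and [CS, Chapters 10–11].

### The Leech lattice modulo 2

Let $\mathcal G$ be the Golay code on a 24-element set $\Omega$. Put $U=\mathcal G/\langle\Omega\rangle$. Its dual $D=U^*$ is the space of even subsets of $\Omega$ modulo $\mathcal G$. These are non-isomorphic simple $\mathbf F_2M_{24}$-modules of dimension 11. The nonzero elements of $D$ are the 276 pairs and the 1771 sextets.

Use the usual coordinates $\Lambda\subset\mathbf Z^\Omega$, with inner product $\frac18\sum x_iy_i$. The monomial group $\mathcal G{:}M_{24}\le\mathrm{Co}_0$ has image $U{:}M_{24}$, of odd index in $\mathrm{Co}_1$.

Let $V=\Lambda/2\Lambda$, with quadratic form $q(x)=\frac12(x,x)\bmod 2$ and polar form $b$. We identify $V$ with $V^*$ by $b$. The group $\mathrm{Co}_1$ has two orbits on nonzero singular vectors, called types 2 and 4.

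The group $U{:}M_{24}$ preserves a filtration
$$V\supset V_{23}\supset V_{12}\supset\langle f\rangle\supset0,\qquad\text{with quotients }\ \mathbf F_2,\ U,\ D,\ \mathbf F_2. \tag{2.1}$$
Here $V_{23}$ is the image of the lattice vectors $2y$, and $V_{12}$ that of the lattice vectors $4y$, with $y\in\mathbf Z^\Omega$. The maps to $U$ and $D$ are given by $y\bmod2$. The vector $f$ is the common class of the $8e_i$. Vectors of $V_{12}$ lying over pairs have type 2, and those over sextets have type 4.

### The Monster

We use the following standard structure [Co, ATLAS].

**(M1)** The centralizer $C$ of a 2B-involution $z$ has odd index in $\mathbb M$. There is a surjection $\pi:C\to\mathrm{Co}_1$ with kernel $Q\cong2^{1+24}_+$. We have $Q/\langle z\rangle\cong V$ equivariantly, with squaring map $q$. Both classes of involutions of $\mathbb M$ meet $Q$.

**(M2) Triality.** Let $E\le Q$ be the four-group over $\langle f\rangle$. Put $N=N_{\mathbb M}(E)=2^{2+11+22}.(M_{24}\times S_3)$ and $N^0=C_{\mathbb M}(E)\le C$. Then $N$ has normal subgroups $E\le R\le O\le N^0$ with $R\le Q$ and
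$$N/O\cong M_{24}\times S_3,\qquad N^0/O=M_{24},\qquad O/R\cong U\otimes\mathbf F_2^2 .$$
The group $S_3=\mathrm{GL}_2(2)$ acts naturally on $\mathbf F_2^2$.

**(M3)** The character of degree 196883 restricts to $C$ as $299+98280+98304$. Here $299+1=\mathrm{Sym}^2(24)$ and $98304=24\otimes4096$, where $24$ is the Leech representation of $\mathrm{Co}_0$. The summand $98280$ is monomial on the pairs $\pm v$ of minimal vectors.

### Cohomological inputs

**(C1)** [JT1, Theorems 0.1 and 5.3, Lemmas 3.1 and 4.1, and their proofs.] $H^4(\mathrm{Co}_0)=\langle\lambda\rangle\cong\mathbf Z/24$, and $H^4(\mathrm{Co}_1)\cong\mathbf Z/12$ injects into it. The class $\lambda$ has order 8 on every $Q_{16}\le\mathrm{Co}_0$ containing $-1$. It is nonzero on $\langle g\rangle$ when $g$ has order 3 and trace 0 (class 3D).

**(C2)** $H^1(M_{24};\mathrm{Alt}^2D)\cong\mathbf Z/2$ [JT1, end of §5], and $H^2(M_{24};U)=0$ [KM, Lemma 2.1].

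**(C3)** $\omega^\natural$ has order 24 [JF, Theorem 1]. The odd part of $H^4(\mathbb M)$ is $\mathbf Z/3$ [JT2].

**(C4)** $\omega^\natural$ is nonzero on $\langle g\rangle$ for $g$ in class 3C or 4D. This is read from the multipliers of the McKay–Thompson series; see [JF, §2.1] and [L, Table 1].

Facts (M3) and (C4) are used only for Theorem B(2).

## 3. The extraspecial group

By Quillen [Q], the sequence $q,\mathrm{Sq}^1q$ is regular in $H^*(V;\mathbf F_2)=\mathrm{Sym}(V^*)$. He also shows that inflation onto $H^4(Q;\mathbf F_2)$ is surjective, and that $H^*(Q;\mathbf F_2)$ is detected on elementary abelian subgroups. Let $\beta$ denote the integral Bockstein, and put
$$Y=\mathrm{Alt}^2V/\langle b\rangle .$$

**Lemma 3.1.** *As $\mathrm{Co}_1$-modules, $H^2(Q)\cong V$ and $H^3(Q)\cong Y$. Every class in $H^4(Q)$ vanishes on $\langle z\rangle$, and $|2H^4(Q)|\le2$.*

*Proof.* We have $H^2(Q)=\mathrm{Hom}(Q,\mathbf Q/\mathbf Z)=V^*$. Vanishing on $\langle z\rangle$ can be checked modulo 2, where every class of degree 4 is inflated from $V$.

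In the LHS spectral sequence of $\langle z\rangle\to Q\to V$ the odd rows vanish. The differential
$$d_3:E_3^{i,2}=H^i(V;\mathbf F_2)\to H^{i+3}(V)$$
is $\kappa\mapsto\beta(q\kappa)$. If $\beta(q\kappa)=0$, then $\kappa\,\mathrm{Sq}^1q=q\,\mathrm{Sq}^1\kappa$, so $q$ divides $\kappa$ by regularity. Thus $E_\infty^{1,2}=0$ and $|E^{2,2}_\infty|\le2$.

It follows that $H^3(Q)=H^3(V)/\langle\beta q\rangle=Y$. Also $E_\infty^{0,4}=0$, so the image of $H^4(V)$ has index at most 2 in $H^4(Q)$. That image is killed by 2, which gives the last claim. ∎

**Proposition 3.2.** *Every $\mathrm{Co}_1$-invariant class in $H^4(Q)$ vanishes on all subgroups of order 2. There are at most two invariant classes.*

*Proof.* Let $\alpha$ be invariant. For an involution $x\in Q$, let $a(x)\in H^4(\langle x\rangle)=\mathbf F_2$ be the restriction of $\alpha$. Put $a(1)=0$.

If $A\le Q$ is elementary abelian, then $\alpha|_A=\beta u$ for some cubic form $u$ on $A$. The function defined by $u$ is $a|_A$.

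We know that $a(z)=0$. The two lifts to $Q$ of a nonzero vector of $V$ are conjugate. Hence $a$ takes constant values $a_2,a_4\in\{0,1\}$ on the lifts of vectors of types 2 and 4.

A complement to $\langle f\rangle$ in $V_{12}$ is totally singular, so it lifts to an elementary abelian subgroup of order $2^{11}$. On that subgroup, $a$ takes the value 1 exactly $276a_2+1771a_4$ times. By Ax's theorem [Ax], the number of zeros of a polynomial of degree at most 3 on $\mathbf F_2^{11}$ is divisible by $2^{\lceil11/3\rceil-1}=8$. Therefore
$$4a_2+3a_4\equiv0\pmod8,$$
so $a_2=a_4=0$. Thus $a=0$.

A cubic form that vanishes as a function is a sum of terms $x_i^2x_j+x_ix_j^2=\mathrm{Sq}^1(x_ix_j)$, so it is killed by $\beta$. Hence $\alpha$ vanishes on every elementary abelian subgroup. By Quillen's theorem, $\alpha$ is zero modulo 2. So $\alpha\in2H^4(Q)$, and Lemma 3.1 applies. ∎

## 4. The term $H^1(\mathrm{Co}_1;Y)$

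**Proposition 4.1.** $|H^1(\mathrm{Co}_1;Y)|\le2$.

*Proof.* Let $H=3^6{:}2M_{12}$, a maximal subgroup of $\mathrm{Co}_1$ containing a Sylow 3-subgroup. Let $T=3^6$ be its normal subgroup.

*Step 1: $|H^1(H;Y)|\le2$.* The group $T$ is the ternary Golay code, acting on $\Lambda\otimes\mathbf R$ by rotations in twelve planes. Hence $V|_T$ is a sum of twelve pairwise non-isomorphic, self-dual simple modules of dimension 2. In particular $V^T=0$.

It follows that $\Pi=(\mathrm{Alt}^2V)^T$ is the permutation module of $2M_{12}$ of degree 12. The point stabilizer is $2\times M_{11}$. Since $|T|$ is odd,
$$H^1(H;Y)=H^1(2M_{12};\Pi/\langle b\rangle).$$
Shapiro's lemma gives $H^1(2M_{12};\Pi)=\mathbf F_2$. Also $H^2(2M_{12};\mathbf F_2)=0$, since $2M_{12}$ is a universal central extension. The long exact sequence gives the bound.

*Step 2: an auxiliary subgroup.* The group $\mathrm{Co}_1$ contains $X{:}\mathrm{Sp}_4(3)$, where $X=3^{1+4}$ is extraspecial with centre $Z$ and the action on $X/Z$ is natural. This subgroup contains a Sylow 3-subgroup of $\mathrm{Co}_1$.

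The unique faithful simple $\mathbf F_2X$-module has dimension 18. Therefore $V=[V,Z]\oplus V^Z$, with summands of dimensions 18 and 6. The 80 nontrivial characters of $X/Z$ form one orbit, so $X$ acts trivially on $V^Z$. A Sylow 3-subgroup fixes no nonzero vector of $V$, because $V^T=0$. Hence $\mathrm{Sp}_4(3)$ acts nontrivially on $V^Z$, with kernel of order at most 2.

The stabilizer in $\mathrm{Sp}_4(3)$ of a nonzero vector of $\mathbf F_3^4$ is $3^{1+2}{:}\mathrm{SL}_2(3)$. Put
$$P=X{:}(3^{1+2}{:}\mathrm{SL}_2(3)),\qquad K=O_3(P)=X{:}3^{1+2}.$$
Over $\overline{\mathbf F}_2$, the module $V|_K$ is a sum of four distinct simple modules, $9\oplus9^*\oplus3\oplus3^*$. Thus $\dim(\mathrm{Alt}^2V)^K=2$, and so $|Y^K|=2$.

The group $P$ is generated by 3-elements and contains a Sylow 3-subgroup of $\mathrm{Co}_1$. After conjugation we may assume that this Sylow subgroup lies in $H$. Then $K\le H$ and $T\le P$.

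We claim that $P\not\le H$. Otherwise $T$ is normal in $P$, so $T\le K$. But an abelian subgroup of $K$ has order at most $3^3\cdot3^2<|T|$.

*Step 3: restriction to $H$ is injective.* A class in $H^1(\mathrm{Co}_1;Y)$ defines an affine action of $\mathrm{Co}_1$ on $Y$. Suppose the class vanishes on $H$, so that $H$ fixes a point $p$. Then $K$ has exactly two fixed points, namely $p+Y^K$. The group $P$ permutes them. It is generated by 3-elements, so it fixes both. Hence $\langle H,P\rangle=\mathrm{Co}_1$ fixes $p$, and the class is zero. ∎

## 5. The term $H^2(\mathrm{Co}_1;V)$

**Proposition 5.1.** $|H^2(\mathrm{Co}_1;V)|\le2$.

We restrict to $U{:}M_{24}$. Put $S=\mathrm{Sym}(D)=H^*(U;\mathbf F_2)$. Let $K^k$ be the kernel of the multiplication map $S^k\otimes D\to S^{k+1}$.

**Lemma 5.2.** *We have $V^U=\langle f\rangle$, and there are exact sequences of $M_{24}$-modules*
$$0\to U\to\mathrm{Alt}^2D\to H^1(U;V)\to0,$$
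$$0\to\mathrm{End}(U)/\langle1\rangle\to K^2\to H^2(U;V)\to0 .$$

*Proof.* For $d\in\mathcal G$, the sign change $\varepsilon_d$ satisfies $(\varepsilon_d-1)v=-2v|_d$. So $U$ acts trivially on the four quotients in (2.1). Between successive quotients, $\varepsilon_d-1$ induces the maps
$$1\mapsto d,\qquad u\mapsto d\cap u,\qquad\delta\mapsto\langle d,\delta\rangle .$$
Here $\cap:U\times U\to D$ is alternating and bilinear.

Let $x=\sum x_i\otimes u_i\in S^1\otimes U$, where $(x_i)$ and $(u_i)$ are dual bases. The filtration (2.1) gives an $M_{24}$-equivariant spectral sequence converging to $H^*(U;V)$. Its first differentials are cup products with the extension classes just computed. So its first page is the complex
$$S\xrightarrow{\ x\ }S\otimes U\xrightarrow{\ x\cap-\ }S\otimes D\xrightarrow{\ \langle x,-\rangle\ }S .$$
The first map is injective, and the last is surjective in positive degrees.

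The complex is also exact at $S\otimes U$. To see this, let $d$ be a dodecad. The only codewords contained in a dodecad are itself and $\emptyset$. Applying this to $d$ and to its complement shows that $d\cap-:U\to D$ has kernel $\langle d\rangle$, so it has rank 10. Hence over the fraction field of $S$, the kernel of $x\cap-$ is spanned by $x$. The coordinates of $x$ have no common factor, so the kernel over $S$ is $Sx$.

On the second page, only the homology at $S\otimes D$ and the degree-zero class $f$ remain. There are no further differentials. Thus $V^U=\langle f\rangle$, and
$$H^k(U;V)\cong K^k\big/\big(x\cap(S^{k-1}\otimes U)\big)\qquad(k\ge1).$$
Finally, $K^1\cong\mathrm{Alt}^2D$, and $S^1\otimes U=\mathrm{End}(U)$ with $x$ corresponding to the identity. ∎

**Lemma 5.3.** $H^1(M_{23};\mathrm{End}(U))=0$.

*Proof.* We have $\mathrm{End}(U)\cong\mathrm{End}(D)$. Let $M_{23}$ fix the point $\infty$, and take an octad containing $\infty$. Its stabilizer in $M_{23}$ is $B{:}A_7$ with $B=2^4$. This has odd index 253, so it suffices to prove vanishing on $B{:}A_7$.

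The group $B$ acts regularly on the 16 points outside the octad. Identify subsets of these points with elements of the group algebra $\mathcal A=\mathbf F_2B$, and let $I$ be the augmentation ideal. Consider the map
$$\mathcal A\to D,\qquad y\mapsto y+|y|\{\infty\}.$$
Its kernel consists of the codewords disjoint from the octad. These are the affine functions on $B$, and they form $I^3$. Comparing dimensions gives $D\cong\mathcal A/I^3$. The composition factors of this module are $\mathbf F_2$, $B$ and $\mathrm{Alt}^2B$.

Since $I^3D=0$ and $\mathcal A$ is free over $B$, we have $H^1(B;\mathrm{End}\,D)=\mathrm{Hom}_B(I^3,D)$. The head of the $B{:}A_7$-module $I^3$ is $I^3/I^4\cong B^*$. This is simple and is not a composition factor of $D$. Hence $H^1(B;\mathrm{End}\,D)^{A_7}=0$.

Next, $\mathrm{End}_B(D)=\mathcal A/I^3$, and $H^1(A_7;-)$ vanishes on each of its composition factors:

* It vanishes on $\mathbf F_2$ because $A_7$ is perfect.
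* A 3-cycle fixes no nonzero vector of $B$, so it has a unique fixed point in any affine action on $B$. The commuting graph of the 3-cycles in $A_7$ is connected, so these fixed points coincide. Thus $H^1(A_7;B)=0$.
* $\mathrm{Alt}^2B$ is a direct summand of the permutation module $\mathbf F_2^7$, and $H^1(A_7;\mathbf F_2^7)=H^1(A_6;\mathbf F_2)=0$.

The inflation–restriction sequence finishes the proof. ∎

**Lemma 5.4.** $H^2(U;V)^{M_{23}}=0$.

*Proof.* Since $\dim U$ is odd, $\mathrm{End}(U)/\langle1\rangle$ is a direct summand of $\mathrm{End}(U)$. By Lemmas 5.2 and 5.3, it suffices to show that $(S^2\otimes D)^{M_{23}}=0$.

An invariant element is an equivariant quadratic map $k:U\to D$, and it is determined by its values. The stabilizer in $M_{23}$ of a nonzero $d\in U$ is $2^4{:}A_7$, $A_8$ or $M_{11}$. Their orbits on $\Omega$ have sizes $1+7+16$, $1+8+15$ and $1+11+12$, so none of them fixes a pair. None fixes a sextet, because the sextet stabilizer has order prime to 7 and 11. Hence $k(d)=0$ for all $d$. ∎

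*Proof of Proposition 5.1.* Restriction to $U{:}M_{24}$ is injective. Its LHS spectral sequence has three terms in degree 2.

* $H^2(M_{24};V^U)=H^2(M_{24};\mathbf F_2)=0$.
* $H^1(M_{24};H^1(U;V))$ has order at most $|H^1(M_{24};\mathrm{Alt}^2D)|\cdot|H^2(M_{24};U)|=2$, by Lemma 5.2 and (C2).
* $H^2(U;V)^{M_{24}}=0$, by Lemma 5.4. ∎

Now apply the LHS spectral sequence to $Q\to C\to\mathrm{Co}_1$. Since $H^1(Q)=0$, Lemma 3.1 and Propositions 3.2, 4.1 and 5.1 give
$$\big|H^4(C)/\pi^*H^4(\mathrm{Co}_1)\big|\le2\cdot2\cdot2=8. \tag{5.1}$$

## 6. The group $\mathrm{SL}_2(23)$ in $\mathrm{Co}_0$ and in the Monster

Let $\Gamma=\mathrm{SL}_2(23)$ and $L=\mathrm{PSL}_2(23)$. Their Sylow 2-subgroups are $Q_{16}$ and the dihedral group $D_8$ of order 8. The group $\Gamma$ is the universal central extension of $L$, so $H^2(L;\mathbf F_2)=\mathbf F_2$.

We recall the classical embedding of $\Gamma$ in $\mathrm{Co}_0$. Take $\Omega=\mathbf F_{23}\cup\{\infty\}$. Let $\mathcal G$ be the $L$-invariant extended quadratic residue code containing $n=\{\text{nonresidues}\}\cup\{\infty\}$. Let $\chi$ be the Legendre symbol, so that $\chi(-1)=-1$.

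The group $\Gamma$ acts on the rational vector space generated by symbols $[v]$, for $0\ne v\in\mathbf F_{23}^2$, subject to $[av]=\chi(a)[v]$. Identify this space with $\mathbf Q^\Omega$ by $e_x=[(x,1)]$ and $e_\infty=-[(1,0)]$.

The generator $t:(x,y)\mapsto(x+y,y)$ permutes this basis. The generator $s:(x,y)\mapsto(-y,x)$ acts by
$$e_x\mapsto\chi(x)e_{-1/x}\quad(x\neq0,\infty),\qquad e_0\mapsto e_\infty,\qquad e_\infty\mapsto-e_0 .$$
This is $\varepsilon_n$ followed by a permutation in $L$. Hence $\Gamma\le\mathcal G{:}M_{24}\le\mathrm{Co}_0$, with centre $\{\pm1\}$.

**Lemma 6.1.** *$V=V_+\oplus V_-$, where $V_\pm$ are totally singular and $\Gamma$-invariant.*

*Proof.* Define $J[v]=\sum_w\chi(\det(v,w))[w]$, where $w$ runs over representatives of the 24 lines. This operator commutes with $\Gamma$. Its matrix is Paley's skew conference matrix, so $J^{\mathsf T}=-J$ and $J^2=-23$.

Since $-23\equiv1\pmod8$, it is a square in $\mathbf Q_2$. So $\Lambda\otimes\mathbf Q_2$ is the sum of the two eigenspaces of $J$. They are totally isotropic because $J$ is skew. Hence they have dimension 12 and are dual to each other.

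Let $\Lambda_\pm$ be their intersections with $\hat\Lambda=\Lambda\otimes\mathbf Z_2$, and let $V_\pm$ be the images of $\Lambda_\pm$ in $V$. These images are invariant, totally singular and of dimension 12. It remains to show that $V_+\cap V_-=0$.

The element $t$ has the eigenvalue 1 twice and each primitive 23rd root of unity once. So the only eigenvalue common to $\Lambda_+$ and $\Lambda_-$ is 1, and by duality it occurs once in each. Since $t$ has odd order, the same holds modulo 2. Thus
$$V_+\cap V_-=V_+^t\cap V_-^t,$$
and $V_\pm^t$ is the reduction of the line $\Lambda_\pm^t$.

The fixed lattice $\hat\Lambda^t$ is an orthogonal summand of $\hat\Lambda$, so it is even and unimodular of rank 2. It contains an isotropic vector, so it is a hyperbolic plane. A hyperbolic plane has exactly two primitive isotropic lines and is their direct sum. Therefore $\hat\Lambda^t=\Lambda_+^t\oplus\Lambda_-^t$, and $V_+^t\cap V_-^t=0$. ∎

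**Lemma 6.2.** *There is a homomorphism $\sigma:\Gamma\to C$ with $\sigma(-1)\in\langle z\rangle$, such that $\pi\sigma$ is the composite $\Gamma\le\mathrm{Co}_0\to\mathrm{Co}_1$.*

*Proof.* Lift $V_\pm$ isomorphically to elementary abelian subgroups $A_\pm\le Q$, and let $L$ act on $A_\pm$ as it does on $V_\pm$. Every element of $Q$ is uniquely of the form $a_+a_-z^k$. For $g\in L$, the map
$$a_+a_-z^k\mapsto g(a_+)\,g(a_-)\,z^k$$
is an automorphism of $Q$, because $g$ preserves the commutator pairing $b$. This gives a homomorphism $L\to\mathrm{Aut}(Q)$ lifting the action on $V$.

The kernel of $\mathrm{Aut}(Q)\to\mathrm O(V)$ is $\mathrm{Inn}(Q)$, and $C_C(Q)=\langle z\rangle$. So $C/\langle z\rangle$ is the full preimage of $\mathrm{Co}_1$ in $\mathrm{Aut}(Q)$. We therefore have a homomorphism $L\to C/\langle z\rangle$. It lifts to $\sigma:\Gamma\to C$ by the universal property of $\Gamma$. ∎

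## 7. Triality and the proof of Theorem A

Let $\theta$ be the element of order 2 in $H^4(\mathrm{Co}_1)\cong\mathbf Z/12$. By (C1), it inflates to $12\lambda$ on $\mathrm{Co}_0$.

**Proposition 7.1.** *The class $\pi^*\theta\in H^4(C)$ is nonzero and is not the restriction of a class in $H^4(\mathbb M)$.*

*Proof.* The group $\Gamma$ contains a $Q_{16}$ containing $-1$. So (C1) and Lemma 6.2 give
$$\sigma^*\pi^*\theta=12\lambda|_\Gamma\neq0. \tag{7.1}$$
We will find an $\mathbb M$-conjugate of $\sigma$, also with image in $C$, that pulls $\pi^*\theta$ back to zero.

*Step 1: a vanishing statement.* Let $N'\le N$ be the preimage of $M_{24}\times\mathbf Z/3$. Put $W=O/R$, so that $W\cong U\oplus U$ as an $M_{24}$-module. Then $H^2(N'/R;\mathbf F_2)=0$, because all three LHS terms vanish:

* $H^2(M_{24}\times\mathbf Z/3;\mathbf F_2)=0$.
* $H^1(M_{24}\times\mathbf Z/3;W^*)=0$, since $\mathbf Z/3$ fixes no nonzero vector of $W^*$.
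* $W$ has no nonzero invariant quadratic form. The polar form of one would vanish, since $U\not\cong U^*$. The form would then be linear, and $W$ has no trivial quotient.

Choose $\tau\in N'\smallsetminus N^0$, and let $c$ be the automorphism it induces on $N^0/R$. Since $N^0$ is normal of index 3 in $N'$, the group $H^2(N^0/R;\mathbf F_2)$ has no nonzero $c$-invariant element.

*Step 2: three maps from $L$ to $\mathrm{Co}_1$.* The group $\Gamma$ fixes $f$, so $\sigma(\Gamma)$ normalizes $E$. Being perfect, it centralizes $E$, and so lies in $N^0$. Since $z\in R\le Q$, the maps $\sigma$ and $\pi$ induce homomorphisms
$$L\xrightarrow{\ \bar\sigma\ }N^0/R\xrightarrow{\ \rho\ }\mathrm{Co}_1 .$$
Put $\psi_j=\rho\,c^j\,\bar\sigma$ for $j=0,1,2$.

Let $e\in H^2(\mathrm{Co}_1;\mathbf F_2)$ classify the extension $\mathrm{Co}_0$. The class $\sum_j(\rho c^j)^*e$ is $c$-invariant, since $c^3$ is inner. By Step 1 it is zero. Hence
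$$\psi_0^*e+\psi_1^*e+\psi_2^*e=0\quad\text{in }H^2(L;\mathbf F_2)=\mathbf F_2 .$$
So $\psi_j^*e=0$ for some $j$, and this $\psi_j$ lifts to a homomorphism $\varphi:L\to\mathrm{Co}_0$.

The class $\varphi^*(3\lambda)$ is 2-primary. The 2-part of $H^4(L)$ embeds in $H^4(D_8)\cong(\mathbf Z/2)^2\oplus\mathbf Z/4$, which has exponent 4. Therefore
$$\psi_j^*\theta=4\,\varphi^*(3\lambda)=0. \tag{7.2}$$

*Step 3: conclusion.* Let $\sigma'=\tau^j\sigma\tau^{-j}:\Gamma\to N^0\le C$. The map $\pi\sigma'$ is the composite of $\Gamma\to L$ with $\psi_j$. So $\sigma'^*\pi^*\theta=0$ by (7.2).

Since $\sigma$ and $\sigma'$ are conjugate in $\mathbb M$, we have $\sigma^*\alpha=\sigma'^*\alpha$ for every $\alpha\in H^4(\mathbb M)$. By (7.1), no such $\alpha$ restricts to $\pi^*\theta$. ∎

**Proof of Theorem A.** Since $C$ has odd index, we may regard the 2-part $H^4(\mathbb M)_{(2)}$ as a subgroup of $H^4(C)_{(2)}$. Put $F=\pi^*H^4(\mathrm{Co}_1)_{(2)}$.

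By Proposition 7.1, $F\cong\mathbf Z/4$, and its element of order 2 does not lie in $H^4(\mathbb M)_{(2)}$. Hence
$$F\cap H^4(\mathbb M)_{(2)}=0 .$$
By (5.1), $|H^4(\mathbb M)_{(2)}|\le8$. By (C3), $H^4(\mathbb M)$ therefore has order at most 24 and contains the element $\omega^\natural$ of order 24. So $H^4(\mathbb M)=\langle\omega^\natural\rangle\cong\mathbf Z/24$.

Equality now holds in (5.1), so
$$H^4(C)_{(2)}=H^4(\mathbb M)_{(2)}\oplus F\cong\mathbf Z/8\oplus\mathbf Z/4 .$$
The odd part of $H^4(C)$ is that of $H^4(\mathrm{Co}_1)$, namely $\mathbf Z/3$. ∎

## 8. Proof of Theorem B

The order of a finite group $K$ annihilates $H^4(K)$. So for either $\mathrm{Co}_0$ or $\mathbb M$, a detecting subgroup has order divisible by 24. We also use that $H^4(K)$ is cyclic of order $|K|$ for every finite $K\le\mathrm{SU}(2)$.

### Part (1)

That some $Q_8$ detects the 2-part of $H^4(\mathrm{Co}_0)$ can be read from the $A_6^4$ calculation in [JT1, §8]. We need one that commutes with an element $g$ of class 3D.

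The centralizer of $g$ in $\mathrm{Co}_0$ is $\langle g\rangle\times2A_9$, and the centre of $2A_9$ is $\{\pm1\}$ [JT1, proof of Lemma 4.1]. View $2A_9$ as the preimage in $\mathrm{Spin}(8)$ of $A_9\le\mathrm{SO}(8)$. Its only faithful irreducible representations of degree at most 24 are the two half-spin representations of degree 8. So $\Lambda\otimes\mathbf C$ restricts to a sum of three of these.

Embed $Q_8$ in $A_8\le A_9$ by its regular action. Then $Q_8$ acts on $\mathbf R^8$ by the regular representation $\mathbf R\oplus\mathbf R^3\oplus\mathbf H$. This is the restriction of a representation of the simply connected group $\mathrm{SU}(2)$. So it lifts to $\mathrm{Spin}(8)$, and we obtain a subgroup $Q_8\le2A_9$.

Its involution $i$ covers a matrix with eigenvalues $1^4,(-1)^4$. In a suitable orthonormal basis, $i=\pm v_1v_2v_3v_4$ in the Clifford algebra, and $v_1v_5$ conjugates $i$ to $-i$. Hence $i$ has trace 0 in both half-spin representations, and so also on $\Lambda$.

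Thus $\Lambda\otimes\mathbf R$, restricted to $\langle i\rangle$, underlies the complex representation $6\cdot\mathrm{sign}\oplus6\cdot\mathrm{triv}$. This has trivial determinant, so
$$\lambda|_{\langle i\rangle}=-c_2(6\cdot\mathrm{sign})=-15\,c_1(\mathrm{sign})^2\ne0 .$$
Therefore $\lambda|_{Q_8}$ is not divisible by 2, and it generates $H^4(Q_8)\cong\mathbf Z/8$.

By (C1), $\lambda|_{\langle g\rangle}\ne0$. So $\lambda$ restricts to a generator of $H^4(\langle g\rangle\times Q_8)\cong\mathbf Z/24$. This proves part (1).

### Part (2)

Let $\Delta\le\Gamma$ be the normalizer of a nonsplit torus. It is dicyclic of order 48, so $H^4(\Delta)\cong\mathbf Z/48$.

An element of order 4 in $\Gamma\le\mathrm{Co}_0$ squares to $-1$. An element of order 3 is conjugate in $\mathcal G{:}M_{24}$ to a permutation of cycle type $3^8$. In both cases the element $h$ has trace 0 and sends no minimal vector $v$ to $\pm v$. For order 3, this is because a minimal vector has 1, 2 or 8 coordinates of largest absolute value.

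By (C1), $\lambda|_\Delta$ has order 24. So $\Delta$ detects $H^4(\mathrm{Co}_0)$.

By (M3), the character of degree 196883 takes the value $\frac12\operatorname{tr}(h^2)-1$ at $\sigma(h)$. This is $-13$ when $h$ has order 4 and $-1$ when $h$ has order 3. By the character table of $\mathbb M$, $\sigma(h)$ lies in class 4D or 3C respectively. In particular $\sigma(-1)\ne1$, so $\sigma$ is injective.

By (C4), the class $\sigma^*\omega^\natural|_\Delta\in\mathbf Z/48$ is divisible by neither 4 nor 3. Its order is therefore a multiple of 24. By Theorem A, $\sigma(\Delta)$ detects $H^4(\mathbb M)$. Both restriction maps have as image the unique subgroup of order 24 in $\mathbf Z/48$.

Finally, suppose that a subgroup $K\le\mathbb M$ of order less than 48 detects $H^4(\mathbb M)$. Then $|K|=24$. Let $i\in K$ be an involution. The transfer of $\omega^\natural|_{\langle i\rangle}$ to $K$ is $12\,\omega^\natural|_K\neq0$. But $i$ is conjugate into $Q$ by (M1), so $\omega^\natural|_{\langle i\rangle}=0$ by Proposition 3.2. This is a contradiction. ∎

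## References

* **[ATLAS]** J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
* **[Ax]** J. Ax, Zeroes of polynomials over finite fields, *Amer. J. Math.* 86 (1964), 255–261.
* **[Co]** J. H. Conway, A simple construction for the Fischer–Griess monster group, *Invent. Math.* 79 (1985), 513–540.
* **[CS]** J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
* **[JF]** T. Johnson-Freyd, The Moonshine anomaly, *Comm. Math. Phys.* 365 (2019), 943–970; arXiv:1707.08388.
* **[JT1]** T. Johnson-Freyd, D. Treumann, $H^4(\mathrm{Co}_0;\mathbf Z)=\mathbf Z/24$, arXiv:1707.07587.
* **[JT2]** T. Johnson-Freyd, D. Treumann, Third homology of some sporadic finite groups, *SIGMA* 15 (2019), 059; arXiv:1810.00463.
* **[KM]** H. K. Kim, G. O. Michler, Construction of $\mathrm{Co}_1$ from an irreducible subgroup $M_{24}$ of $\mathrm{GL}_{11}(2)$, arXiv:0908.1393.
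* **[L]** Y.-H. Lin, Topological modularity of Monstrous Moonshine, arXiv:2207.14076.
* **[Q]** D. Quillen, The mod 2 cohomology rings of extra-special 2-groups and the spinor groups, *Math. Ann.* 194 (1971), 197–212.
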